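# Nonperturbative square-root law for the conductivity of graphene with striped disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adatoms confined to every third bond line of graphene have been predicted to give a conductivity that grows as the square root of the sample length. We prove this law for the Landauer conductance of the tight-binding model, with all interference effects included. Let the adatom potentials have an arbitrarily small Lorentzian spread. Then, at any concentration and strength, the conductivity lies between two positive multiples of $\sqrt L$ for energies $|\varepsilon|<2t$, $|\varepsilon|\ne t$, and stays bounded for $|\varepsilon|>2t$. For strictly identical adatoms the lower bound holds for all strengths outside a set of small measure. For fully occupied stripes we determine the prefactor, without fitting parameters, up to the universal factor $2.622\ldots$

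---

Potential disorder in two dimensions normally leads to Anderson localization. Gattenlöhner *et al.* [1] found an exception in graphene whose adatoms are restricted to parallel stripes. Waves with nodes on the stripes perform Lévy flights, and the conductivity along the stripes grows as $\sigma_\parallel\propto\sqrt L$. Their evidence consists of simulations, a Drude calculation in the self-consistent $T$-matrix approximation (SCTMA), and an estimate of the first weak-localization correction. The Drude integral diverges, and its cutoff contains a fitting parameter $\kappa$ that varies by a factor of thirty between data sets.

The mechanism has since been studied for general "nodal" impurities [2,3]. The broadest treatment [3] again rests on a cut-off Drude formula, its leading correction, and simulations. On the rigorous side, solutions that avoid the random sites are known to obstruct strong localization [4], to produce absolutely continuous spectrum in wave guides [5], and to force wave packets to spread [6]. Sharp dynamical exponents have been proved for one-dimensional models [7,8]. To our knowledge, no proof of either half of the two-dimensional square-root law has been published. The difficulty is that the nodal waves leak into states that may be strongly scattered, or even localized, so that perturbation theory has no small parameter.

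Here we prove both halves without needing to know the nature of those states. The proof also locates the energy at which the law ends and, for full stripes, replaces the fitted cutoff by explicit constants.

We label the sites of the honeycomb lattice by a column $x$ and a row $m$. The Hamiltonian $H_0$ connects $(x,m)$ to $(x,m\pm1)$, and also to $(x+1,m)$ if $x+m$ is even. The hopping $t$ is set to unity; its sign is immaterial. The sample has $L\ge3$ columns and $3N$ rows, with $N$ even and periodic boundary conditions in $m$. Its dimensions are $L_\parallel=3aL/2$ and $L_\perp=3\sqrt3\,aN/2$, where $a$ is the bond length.

The stripes are the rows $m=3j$. Each stripe site independently carries an adatom with probability $n\in(0,1]$. The adatom potentials are independent, with a Lorentzian distribution of center $V_0$ and half-width $\gamma$. The identical adatoms of Ref. [1] correspond to $\gamma=0$.

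Every bond cut at the two ends of the sample is continued by a semi-infinite wire with unit hopping. At energy $\varepsilon=2\cos k$, $0<k<\pi$, a wire contributes the self-energy $z=e^{-ik}$. For $|\varepsilon|>2$ the wires are gated to their band center, so that $z=-i$. We exclude the van Hove energies $\varepsilon=\pm1$ throughout. If $g$ is the disorder average of the total transmission $T$, then

$$\sigma_\parallel=\frac{2e^2}{h}\,\frac{L}{\sqrt3\,N}\,g. \tag{1}$$

The main result is the following.

**Theorem 1.** *For any $\gamma>0$, $V_0$, and $n$ there are constants $c,C>0$, depending on these parameters and on $\varepsilon$ but not on $L$ or $N$, such that*

$$c\Big(1+\frac N{\sqrt L}\Big)\le g\le C\Big(1+\frac N{\sqrt L}\Big),\qquad|\varepsilon|<2, \tag{2}$$

$$g\le C\,N/L,\qquad|\varepsilon|>2. \tag{3}$$

Thus for $|\varepsilon|<2$ and $N\ge\sqrt L$ the conductivity is of exact order $\sqrt L$. Interference changes neither the exponent nor adds a logarithm, however strong the disorder. The law does not extend to all energies, as suggested in Ref. [1]: it ends at $2t$, although the band extends to $3t$.

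The lower bound survives without any Lorentzian spread.

**Theorem 2.** *Let $\gamma=0$ and $|\varepsilon|<2$. There is a constant $C$, depending only on $\varepsilon$ and $n$, such that for all $L$, $N$, and $\delta>0$*

$$\int_{\{V_0:\ g<\delta N/\sqrt L\}}\frac{dV_0}{\pi(1+V_0^2)}\le C\delta^2. \tag{4}$$

By Fatou's lemma, $\limsup\sigma_\parallel/\sqrt L>0$ for almost every $V_0$, along any fixed sequence of sample sizes. Along the lengths $L=2^i$, the Borel–Cantelli lemma gives $\sigma_\parallel\ge(e^2/h)\sqrt L/\ln L$ for almost every $V_0$ and all large $i$.

For full stripes the constants become explicit.

**Theorem 3.** *Let $n=1$, $\gamma>0$, and $|\varepsilon|<2$. As $L\to\infty$ and $N/\sqrt L\to\infty$,*

$$1-o(1)\le\frac{\sigma_\parallel}{\sigma_0}\le\varpi+o(1),\qquad \sigma_0=\frac{e^2}{h}\sqrt{\frac{L}{3\pi\alpha}}. \tag{5}$$

*Here $\varpi=\Gamma(1/4)^2/\sqrt{8\pi}=2.622\ldots$ is the lemniscate constant, and*

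$$\alpha=\frac{\gamma}{\sin k}\left[\frac{\cos^2k}{V_0^2+\gamma^2}+\frac{\sin^2k}{(V_0-V_1)^2+\gamma^2}\right],\qquad V_1=\frac{2\cos3k}{\cos2k}. \tag{6}$$

*The second term is absent when $\cos2k=0$.*

The proofs are given in the Supplemental Material. They start from the fact that the sites between two stripes form a uniform chain with band $|\varepsilon|<2$. A chain wave that alternates in sign from one chain to the next never enters the stripes. If it is modulated across the sample with a small wave number $q$, it couples to them with amplitude $q$.

We compare the sample with an absorbing one, in which every adatom has the potential $w=V_0-i\gamma$. Its Green's function $G$ is the exact Lorentzian average of the true one [9]. For fixed adatom positions,

$$T_{\rm abs}\le\mathbb E\,T\le2\operatorname{Tr}(J\operatorname{Im}G)^2,\qquad J=i[f,H_0]. \tag{7}$$

Here $T_{\rm abs}$ is the transmission of the absorbing sample, and $f(x)$ is any voltage profile that drops from 1 to 0. The Drude bubble is therefore an exact upper bound, with the profile in place of a cutoff. This inequality follows by iterating the known equivalence of one voltage probe and one random reflection phase [10–12], and we claim no priority for it. A related network of squared Green's functions appears in recent work on the Anderson model [13].

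Two further steps make Eq. (7) sharp in order of magnitude. The first is a sampling inequality, which shows that randomly placed adatoms control the wave function on all stripe sites, uniformly in the system size. Its proof adapts the golfing scheme of Gross [14]. The second is that the change of a chain amplitude from one column to the next is an exact transverse difference. Together these steps show that the momentum $q$ contributes at most $C\min(1,1/q^2L)$ to the upper bound, and a finite amount to the lower bound when $q^2L$ is small. Theorem 2 uses spectral averaging [15] in the single parameter $V_0$ instead of Eq. (7).

For $n=1$ the intensity of a nodal wave decays as $e^{-\alpha q^2x}$. Unscattered flights then give $\sigma_0$. Optimizing $f$ gives $\varpi\sigma_0$, and the optimal profile is that of a classical Lévy walk between two reservoirs [16]. We expect the upper value to be reached when interference is weak, but we have not proved this.

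The following comparison with the fits of Ref. [1] is heuristic, since those samples contain dilute identical adatoms. In the Dirac limit, $\alpha\simeq\gamma/|w-3\varepsilon|^2$, and $w/3$ plays the role of the SCTMA self-energy $s_0-i\Gamma$. In our units the leading term of Ref. [1] is $(2e^2/\pi h)A\sqrt{\Gamma L/\kappa}$, where $A=\operatorname{Re}[(1-2i\zeta)\sqrt{1+i\zeta}]$ and $\zeta=(\varepsilon-s_0)/\Gamma$. Equating it with $\varpi\sigma_0$ gives

$$\kappa=\frac{4A^2}{\pi\varpi^2(1+\zeta^2)}. \tag{8}$$

Table I shows that this formula accounts for the wide spread of the fitted values. The corresponding prefactors of $\sqrt L$ agree to within 15%.

| $V_0/t$ | 1 | 1 | 10 | 10 |
|---|---|---|---|---|
| $\varepsilon/t$ | 0.01 | 0.3 | 0.01 | 0.3 |
| $\zeta$ from Ref. [1] | 9.98 | 20.3 | 0.402 | 0.192 |
| $\kappa$ fitted in Ref. [1] | 2.8 | 6.6 | 0.29 | 0.2 |
| $\kappa$ from Eq. (8) | 3.7 | 7.5 | 0.22 | 0.19 |

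*Table I. Published fitting parameters compared with Eq. (8).*

In conclusion, the square-root growth of $\sigma_\parallel$ is an exact property of graphene with striped adatoms of Lorentzian-distributed strength, at every concentration. For identical adatoms we have proved only the lower bound, and only outside a small set of strengths. An upper bound at $\gamma=0$, the exact constant within the window (5), and the transverse conductivity are not settled here.

---

# SUPPLEMENTAL MATERIAL

> This Supplement (i) rewrites the lattice in terms of chains, (ii) performs the Lorentzian average, (iii) proves the sampling inequality, and (iv) derives the lower bounds, the upper bounds, and the explicit constants.

Constants $c,C$ may change from line to line but never depend on $L$ or $N$. We write $\|\cdot\|$ for vector and operator norms, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\operatorname{Im}X=(X-X^\dagger)/2i$.

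## I. Chain representation and Green's function

Rows $3j+1$ and $3j+2$ form chain $j$. In column $x$ we label its site with odd $x+m$ by $s=2x-1$ and its other site by $s=2x$. The stripe site $(x,3j)$ is bonded to chains $j$ and $j-1$ at the same label,

$$s(x,j)=\begin{cases}2x-1,&x+j\text{ even},\\2x,&x+j\text{ odd}.\end{cases}$$

Its third neighbor is $(x\pm1,3j)$, with the upper sign for even $x+j$.

Write the wave function $\psi$ as $(-1)^ju_j(s)$ on chain $j$ and as $(-1)^j\phi_j(x)$ on stripe $j$. In this gauge $H_0$ acts as

$$\begin{aligned}
u_j(s)&\mapsto u_j(s+1)+u_j(s-1)+\begin{cases}\phi_j(x),&s=s(x,j),\\-\phi_{j+1}(x),&s=s(x,j+1),\end{cases}\\
\phi_j(x)&\mapsto\phi_j(x\pm1)+\nabla u_j(x),
\end{aligned} \tag{s1}$$

where $\nabla u_j(x)=u_j(s)-u_{j-1}(s)$ at $s=s(x,j)$. The transverse momenta $q$ are the multiples of $2\pi/N$ in $(-\pi,\pi]$, and we put $\omega_q=|1-e^{iq}|$.

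Let $h=\varepsilon-H_0$ on the infinitely long cylinder. Decompose $h$ into Bloch matrices, using a supercell of two columns and six rows. Let $\Pi(\delta)$ project on all twelve components of those momenta at which the Bloch matrix has an eigenvalue of modulus at most $\delta$. This projector commutes with $h$ and with the projector $P_s$ on the stripes. For every site $r$,

$$\Pi(\delta)_{rr}\le C\sqrt\delta,\qquad\|h^{-1}[1-\Pi(\delta)]\|\le1/\delta. \tag{s2}$$

The second bound holds by definition. For the first, note that $\Pi(\delta)_{rr}$ is the fraction of momenta selected. The band energies are $\pm|2\cos\theta+e^{ip}|$, with $\theta$ discrete and $p$ continuous. If one of them lies within $\delta\le1$ of $\varepsilon$, then

$$|\varepsilon^2-1-4\cos^2\theta-4\cos\theta\cos p|\le C\delta.$$

Since $\varepsilon^2\ne1$, for small $\delta$ this forces $|\cos\theta|\ge c$. Hence $\cos p$ lies in an interval of length $C\delta$, and $p$ lies in a set of measure at most $C\sqrt\delta$. Zone folding costs a bounded factor. In particular, $h$ has no normalizable zero mode.

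Let $P$, $P_\ell$, and $P_r$ project on the adatoms and on the sites attached to the left and right wires. Put $P_c=P_\ell+P_r$ and $v=-\operatorname{Im}z$. With $H_0$ restricted to the sample and $V$ the adatom potential, define

$$M=\varepsilon-H_0-V-zP_c,\qquad G=M^{-1},\qquad T=4v^2\|P_rGP_\ell\|_2^2. \tag{s3}$$

The matrix $G$ is symmetric. With $\Lambda=\operatorname{Im}M$ it obeys the Ward identity

$$-\operatorname{Im}G=G\Lambda G^\dagger=G^\dagger\Lambda G. \tag{s4}$$

The absorbing sample has $V=wP$ and $\Lambda=\gamma P+vP_c$. If a function $\psi$ on this sample is extended by zero to the cylinder, then

$$\|h\psi\|\le\|M\psi\|+|w|\,\|P\psi\|+2\|P_c\psi\|. \tag{s5}$$

Thus $M\psi=0$ implies $\Lambda\psi=0$, then $h\psi=0$, and finally $\psi=0$. So $M$ is invertible for the absorbing sample. Since $\det M$ is a polynomial in the potentials, $M$ is also invertible almost surely for Lorentzian potentials, and for all but finitely many $V_0$ when $\gamma=0$.

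## II. Derivation of Eq. (7) of the main text

In this section the adatom positions are fixed. We regard each wire and each absorbing adatom as a single-channel terminal [10,11]. Let $B$ have one column per terminal, equal to the unit vector at its site times $\sqrt v$ or $\sqrt\gamma$, respectively. Then $BB^T=\Lambda$. Define

$$\Psi=GB,\qquad S=1-2iB^T\Psi.$$

The matrix $S$ is symmetric, and it is unitary by Eq. (s4). Therefore

$$\|\Lambda^{1/2}\Psi\|=\|B^T\Psi\|\le1. \tag{s6}$$

Close the terminal $a$ of an adatom by requiring its incoming amplitude to be $e^{i\theta}$ times its outgoing one. Eliminating that amplitude replaces $w$ at this site by

$$w-\frac{2i\gamma e^{i\theta}}{1-e^{i\theta}}=V_0+\gamma\cot\frac\theta2.$$

For uniform $\theta$ this is exactly the Lorentzian potential. The remaining terminals have the symmetric unitary scattering matrix

$$S'_{bc}=S_{bc}+\frac{e^{i\theta}S_{ba}S_{ac}}{1-e^{i\theta}S_{aa}}.$$

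Put $T_{bc}=|S_{bc}|^2$. Expanding in powers of $e^{i\theta}$ gives the single-probe identities (cf. Ref. [12])

$$\mathbb E\,S'_{bc}=S_{bc},\qquad\mathbb E\,|S'_{bc}|^2=T_{bc}+\frac{T_{ba}T_{ac}}{1-T_{aa}}. \tag{s7}$$

If $T_{aa}=1$, the terminal is decoupled and the last term is absent.

Now close all adatom terminals in turn. The first identity and Jensen's inequality give $\mathbb E\,T\ge T_{\rm abs}$.

For the upper bound, let $f(1)=1$ and $f(L)=0$, and give each terminal the value of $f$ in its column. Define

$$\mathcal E(S)=\tfrac12\sum_{b,c}T_{bc}(f_b-f_c)^2=\tfrac12\|[f,S]\|_2^2.$$

Terminal $a$ contributes $\sum_{b\ne a}T_{ab}(f_b-f_a)^2$. By Eq. (s7), closing it replaces this term on average by

$$\frac{\sum_{b,c\ne a}T_{ab}T_{ac}(f_b-f_c)^2}{2\sum_{b\ne a}T_{ab}}=\min_y\sum_{b\ne a}T_{ab}(f_b-y)^2.$$

Hence $\mathbb E\,\mathcal E(S')\le\mathcal E(S)$. When only the wires remain, $\mathcal E=T$. So $\mathbb E\,T$ is at most the value of $\mathcal E$ in the absorbing sample.

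In that sample $[f,S]=-2\Psi^TJ\Psi$, and Eq. (s4) gives $\bar\Psi\Psi^T=\Psi\Psi^\dagger=-\operatorname{Im}G$. Consequently

$$\mathbb E\,T\le2\|\Psi^\dagger J\Psi\|_2^2=2\operatorname{Tr}(J\operatorname{Im}G)^2. \tag{s8}$$

From now on $\mathbb E$ averages over the adatom positions and the auxiliary variables introduced next.

## III. Sampling inequality for randomly placed adatoms

**Lemma.** *For the absorbing sample there is a random positive matrix $Q$ on the stripe sites, with $\mathbb E\,Q^2\le C$ as an operator inequality, such that almost surely*

$$|\langle\rho,\psi\rangle|^2\le\langle\rho,Q\rho\rangle\big(\|M\psi\|^2+\langle\psi,\Lambda\psi\rangle\big) \tag{s9}$$

*for every $\psi$ on the sample and every $\rho$ supported on its stripes.*

*Proof.* Extend $\psi$ by zero, and extend the random adatom pattern to the infinite cylinder. Put $n_i=2^{-i}n$ for $i\ge1$. Since $\sum_in_i=n$, the adatom set can be realized so that it contains independent Bernoulli sets of stripe sites with densities $n_i$. Indeed, their union has density at most $n$ and can be completed by one more independent set.

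Let $\eta_i$ project on the $i$th set, and put $\Delta_i=P_s-\eta_i/n_i$. This diagonal matrix has norm at most $1/n_i$. Its entries are independent, with mean zero and variance at most $1/n_i$.

Put $\Pi_i=\Pi(cn_i^8)$, with $c$ so small that Eq. (s2) gives $(\Pi_i)_{rr}\le n_i^4$. For $\phi=P_s\psi$ we have the identity

$$\phi=P_s(1-\Pi_i)h^{-1}\,h\psi+n_i^{-1}\Pi_i\eta_i\,P\psi+\Pi_i\Delta_i\phi.$$

The first two terms equal $O_i\xi$, where $\xi=(h\psi,P\psi)$ and $\|O_i\|\le Cn_i^{-8}$. Iteration gives

$$\phi=\sum_{i=1}^lR_{i-1}O_i\xi+R_l\phi,\qquad R_i=\Pi_1\Delta_1\cdots\Pi_i\Delta_i,\quad R_0=1. \tag{s10}$$

Let $\nu_i=n_1\cdots n_i\le2^{-i(i+1)/2}$, so that $\|R_i\|\le1/\nu_i$. Averaging over $\Delta_{i-1}$ removes off-diagonal entries, whence

$$\mathbb E\,\Delta_{i-1}\Pi_i\Delta_{i-1}\le n_i^4/n_{i-1}.$$

We average $R_iR_i^\dagger$ from the inside outward, starting from $\mathbb E\,\Delta_i^2\le1/n_i$. This yields

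$$\mathbb E\,R_iR_i^\dagger\le n_1^{-4}\nu_i^3,\qquad\mathbb E\,(R_iR_i^\dagger)^2\le\nu_i^{-2}\,\mathbb E\,R_iR_i^\dagger\le n_1^{-4}\nu_i. \tag{s11}$$

The first bound is summable. Hence, almost surely, $R_l^\dagger\rho\to0$ for all $\rho$ in the finite sample.

The Cauchy–Schwarz inequality applied to Eq. (s10) now gives $|\langle\rho,\psi\rangle|^2\le\langle\rho,Q\rho\rangle\|\xi\|^2$, where

$$Q=C\sum_{i\ge1}2^in_i^{-16}R_{i-1}R_{i-1}^\dagger,$$

compressed to the stripes of the sample. By Minkowski's inequality and Eq. (s11),

$$(\mathbb E\|Q\rho\|^2)^{1/2}\le C\sum_{i\ge1}2^in_i^{-16}\nu_{i-1}^{1/2}\,\|\rho\|\le C\|\rho\|,$$

because $\nu_i$ decays faster than any exponential. Finally, Eq. (s5) bounds $\|\xi\|^2$ by a constant times the bracket in Eq. (s9). We absorb this constant into $Q$. ∎

## IV. Derivation of the lower bounds in Eqs. (2) and (4)

Let $|\varepsilon|<2$, so that $z+z^{-1}=\varepsilon$ and $v=\sin k$. Define $\psi_q$ by $u_j(s)=N^{-1/2}e^{iqj}z^{s-1}$ and $\phi=0$. For any potential on the stripes, Eq. (s1) gives

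$$M\psi_q=2ivP_\ell\psi_q-\rho_q,$$

where $\rho_q=\nabla u$ is supported on the stripes and $\|\rho_q\|^2=L\omega_q^2$. It follows that

$$2ivP_rGP_\ell\psi_q=P_r\psi_q+P_rG\rho_q.$$

The vectors $P_\ell\psi_q$ are orthonormal, and $\|P_r\psi_q\|=1$. Put $m_q=-\operatorname{Im}\langle\rho_q,G\rho_q\rangle$. By Eq. (s4), $m_q\ge v\|P_rG\rho_q\|^2$. Using $\|a+b\|^2\ge\frac12\|a\|^2-\|b\|^2$, we obtain for any set $\Omega$ of momenta

$$T\ge\sum_{q\in\Omega}\Big(\frac12-\frac{m_q}v\Big). \tag{s12}$$

This holds for both real and absorbing potentials.

In the absorbing sample, apply Eq. (s9) with $\rho=\rho_q$ and $\psi=G\rho_q$. It gives $m_q^2\le\langle\rho_q,Q\rho_q\rangle(\|\rho_q\|^2+m_q)$, and hence $m_q\le\langle\rho_q,Q\rho_q\rangle+\|\rho_q\|^2$. Since $\rho_q$ is not random,

$$\mathbb E\,m_q\le CLq^2. \tag{s13}$$

Choose $\Omega=\{|q|\le p_0/\sqrt L\}$ with $p_0\le1$. This set has

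$$|\Omega|\ge\frac12\Big(1+\frac{p_0N}{2\pi\sqrt L}\Big)$$

elements. For a small fixed $p_0$, Eqs. (7), (s12), and (s13) give $g\ge|\Omega|/4$. This is the lower bound in Eq. (2).

For identical adatoms, regard $m_q$ as a function of their common potential. It is harmonic and nonnegative in the lower half-plane. The mean-value property and Fatou's lemma therefore give

$$\int\frac{m_q(V_0)\,dV_0}{\pi(1+V_0^2)}\le m_q(-i).$$

The right side refers to an absorbing sample with $w=-i$, so it obeys Eq. (s13). By Markov's inequality, the values of $V_0$ with $|\Omega|^{-1}\sum_{q\in\Omega}\mathbb E\,m_q(V_0)>v/4$ have total weight at most $Cp_0^2$. For almost all other values, Eq. (s12) gives

$$g\ge\frac{|\Omega|}4\ge\frac{p_0N}{16\pi\sqrt L}.$$

Taking $p_0=16\pi\delta$ proves Eq. (4) for $\delta\le1/(16\pi)$. For larger $\delta$ it holds trivially after enlarging $C$.

## V. Derivation of the upper bounds in Eqs. (2) and (3)

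We estimate the right side of Eq. (s8). Let $\mu_x=f(x)-f(x+1)\ge0$ for $1\le x\le L-1$. These numbers sum to one, and we denote their maximum by $\mu_*$.

*Data of a scattering state.* For a wave function $\psi$, let $d(\psi)$ be the vector of all values $\phi_j(x)$, $\nabla u_j(x)$, $u_j(1)$, and $u_j(2)$. Let $D$ be the matrix obtained by applying $d$ to the columns of $\Psi$.

We use $M\Psi=B$ on the stripes to express $\nabla u$, and at $s=1$ to express $u_j(2)$. Since $P\Psi$ and $P_c\Psi$ are bounded by Eq. (s6), this gives

$$D=FP_s\Psi+D_0,$$

with $F$ nonrandom and $\|F\|,\|D_0\|\le C$. Equations (s6) and (s9) also give $P_s\Psi\Psi^\dagger P_s\le CQ$. Hence $DD^\dagger\le Q'$, where $Q'=C(1+FQF^\dagger)$ satisfies $\mathbb E\,Q'^2\le C$. For any nonrandom Hermitian matrix $X$ it follows that

$$\mathbb E\|D^\dagger XD\|_2^2\le\mathbb E\operatorname{Tr}(XQ'XQ')\le\mathbb E\operatorname{Tr}(X^2Q'^2)\le C\|X\|_2^2. \tag{s14}$$

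*Energies $|\varepsilon|>2$.* The chain block of $M$ has a definite Hermitian part, so its inverse has norm at most $1/(|\varepsilon|-2)$. Solving for $u$ shows that $\Psi$ itself has the form $FP_s\Psi+D_0$. Equation (s14) therefore holds with $\Psi$ in place of $D$. A linear profile gives $g\le C\|J\|_2^2\le CN/L$, which is Eq. (3).

*Energies $|\varepsilon|<2$.* Define right- and left-moving amplitudes between columns $x$ and $x+1$ by

$$u_j(s)=\frac{\beta_j^+(x)z^s+\beta_j^-(x)z^{-s}}{2\sqrt v},\qquad s=2x,\ 2x+1.$$

Put $\beta_q^\pm=N^{-1/2}\sum_je^{-iqj}\beta_j^\pm$. Let $\boldsymbol\beta_q^\pm(x)$ be the row vector of these amplitudes for the columns of $\Psi$. Evaluating the bond currents gives

$$2\Psi^\dagger J\Psi=I^+-I^-+I^0,\qquad I^\pm=\sum_{q,x}\mu_x\,\boldsymbol\beta_q^\pm(x)^\dagger\boldsymbol\beta_q^\pm(x). \tag{s15}$$

The term $I^0=2\Psi^\dagger P_sJP_s\Psi$ comes from the bonds within stripes. By Eq. (s14),

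$$\mathbb E\|I^0\|_2^2\le CN\mu_*. \tag{s16}$$

Every column of $\Psi$ satisfies $(\varepsilon-H_0)\psi=0$ on the chain sites $2\le s\le2L-1$. This condition defines a nonrandom linear space. We claim that on this space, for either sign,

$$\sum_q\langle\beta_q^\pm,\mathcal N_q\beta_q^\pm\rangle\le C\|d(\psi)\|^2, \tag{s17}$$

where

$$\langle\beta,\mathcal N_q\beta\rangle=|\beta(1)|^2+\omega_q^2\sum_{x=1}^{L-1}|\beta(x)|^2+\omega_q^{-2}\sum_{x=2}^{L-1}|\beta(x)-\beta(x-1)|^2.$$

For $q=0$ the sequence $\beta$ is constant, as shown below, and only the first term is kept. We treat the three terms in turn.

1. The amplitudes $\beta_j^\pm(1)$ are bounded combinations of $u_j(1)$, $u_j(2)$, and one value of $\phi$.

2. The difference $u_j-u_{j-1}$ obeys the chain recursion with sources made of $\phi$. Its values at the consecutive sites $2x$ and $2x+1$ belong to $d(\psi)$ whenever $x+j$ is odd. Every site is within three steps of such a pair. The recursion thus gives $\sum_{j,s}|u_j(s)-u_{j-1}(s)|^2\le C\|d(\psi)\|^2$, and Parseval's identity bounds the second term.

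3. Using the chain equation at both sites of column $x$, we find

$$\beta_j^\pm(x)-\beta_j^\pm(x-1)=\mp\frac i{\sqrt v}\Big[z^{\mp s(x,j)}\phi_j(x)-z^{\mp s(x,j+1)}\phi_{j+1}(x)\Big]. \tag{s18}$$

The right side of Eq. (s18) is an exact difference in $j$, so its Fourier transform carries a factor of modulus $\omega_q$. This bounds the third term and shows that $\beta_0^\pm$ is constant. Equation (s17) is proved.

By Eq. (s17), the collection of vectors $\mathcal N_q^{1/2}\beta_q^\pm$ is the image of $d(\psi)$ under a bounded nonrandom linear map. Let $I_\Omega^\pm$ be the part of $I^\pm$ with $q\in\Omega$. Equation (s14) then gives

$$\mathbb E\|I_\Omega^\pm\|_2^2\le C\sum_{q\in\Omega}\|X_q\|_2^2,\qquad X_q=\mathcal N_q^{-1/2}\operatorname{diag}(\mu)\,\mathcal N_q^{-1/2}.$$

Telescoping $|\beta(x)|^2$ and using the Cauchy–Schwarz inequality, we obtain

$$|\beta(x)|^2\le|\beta(1)|^2+2\|\beta\|\Big(\sum_y|\beta(y)-\beta(y-1)|^2\Big)^{1/2}\le\langle\beta,\mathcal N_q\beta\rangle. \tag{s19}$$

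Thus $(\mathcal N_q^{-1})_{xx}\le1$, and the positive matrix $X_q$ has trace at most one. Since $\mathcal N_q\ge\omega_q^2$, its norm is at most $\mu_*/\omega_q^2$. Therefore

$$\mathbb E\|I_\Omega^\pm\|_2^2\le C\sum_{q\in\Omega}\min(1,\mu_*/\omega_q^2). \tag{s20}$$

For the linear profile, $\mu_*=1/(L-1)$, and the sum over all $q$ is at most $C(1+N/\sqrt L)$. Together with Eqs. (s8), (s15), and (s16), this completes the proof of Theorem 1.

## VI. Derivation of Eqs. (5) and (6) of the main text

*Nodal Bloch waves.* For $n=1$ the absorbing medium is periodic. Let $\tau_j(s)=1$ if $s=s(x,j)$, and $\tau_j(s)=-1$ otherwise. On the infinite cylinder we solve $(h-wP_s)\psi=0$ with the ansatz

$$u_j(s)=e^{iqj}\lambda^s[b_s+\tau_j(s)b'_s],\qquad\phi_j(x)=e^{iq(j-1/2)}\lambda^sy_s\big|_{s=s(x,j)}.$$

Here $\lambda=e^{-iK}$, and $b,b',y$ depend only on the parity of $s$. We treat them as vectors with components (odd, even). In terms of Pauli matrices, Eq. (s1) gives

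$$\begin{aligned}
(\varepsilon-2\cos K\,\sigma_x)\,b&=-i\sin\tfrac q2\;y,\\
(\varepsilon+2\sin K\,\sigma_y)\,b'&=\cos\tfrac q2\;y,\\
(\varepsilon-w-\cos3K\,\sigma_x-\sin3K\,\sigma_y)\,y&=2i\sin\tfrac q2\;b+2\cos\tfrac q2\;b'.
\end{aligned} \tag{s21}$$

At $(K,q)=(k,0)$ the last two equations form a nonsingular system for $(b',y)$. Indeed, the second makes $y^\dagger b'$ real. Multiplying the third by $y^\dagger$ and taking the imaginary part gives $y=0$, and then $b'=0$.

Near this point we can therefore write $y=2i\sin(q/2)\,Y(K,q)\,b$, with $Y$ analytic and even in $q$. The first equation becomes

$$(\varepsilon-2\cos K\,\sigma_x)\,b=2\sin^2\tfrac q2\;Y(K,q)\,b. \tag{s22}$$

For $\cos2k\ne0$, eliminating $b'$ gives

$$Y(k,0)^{-1}=\tfrac12V_1\,(1-\cos2k\,\sigma_x-\sin2k\,\sigma_y)-w.$$

This matrix has eigenvalues $-w$ and $V_1-w$. The vector $(1,1)/\sqrt2$ has weights $\cos^2k$ and $\sin^2k$ on the corresponding eigenvectors. The case $\cos2k=0$ follows by continuity of $Y$.

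For $\varepsilon\ne0$, the determinant of the left side of Eq. (s22) has a simple zero at $K=k$. The implicit function theorem gives a solution with $b=(1,1)+O(q^2)$, with $b',y=O(q)$, and with

$$K=k-\frac{q^2}{4\sin k}\left[\frac{\cos^2k}{w}+\frac{\sin^2k}{w-V_1}\right]+O(q^4). \tag{s23}$$

For $\varepsilon=0$, put $K=k+q^2\theta$ and divide Eq. (s22) by $q^2$. The result is $[2\theta\sigma_x+1/(2w)+O(q^2)]\,b=0$. At $q=0$ it has the simple root $\theta=-1/(4w)$ with $b=(1,1)$, so the same conclusions hold.

Equation (s23) yields

$$|\lambda|^4=e^{-\alpha q^2+O(q^4)},$$

with $\alpha$ given by Eq. (6). This wave moves and decays to the right. Replacing $K$ by $-K$ and multiplying $b,b',y$ by $\sigma_x$ gives its left-moving partner.

We now fix any $p_0>0$ and take $\Omega=\{|q|\le p_0/\sqrt L\}$. The error terms below are uniform in $q\in\Omega$ and in the columns.

*Lower bound.* Let $\chi$ be the right-moving wave restricted to the sample, normalized so that $u_j(s)=N^{-1/2}e^{iqj}\lambda^{s-1}[1+O(q)]$. Then $M\chi=2ivP_\ell\psi_q+r$, where $r$ is supported on the contact sites and has norm $O(q)$. Equation (s6) gives $\|P_cGP_c\|\le1/v$, so

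$$\|2vP_rGP_\ell\psi_q\|^2=e^{-\alpha q^2L}+o(1).$$

We sum over $\Omega$, use Eq. (7), take the limit of Theorem 3, and then let $p_0\to\infty$. This gives

$$\liminf\frac{\sqrt L}N\,g\ge\int\frac{dp}{2\pi}\,e^{-\alpha p^2}=\frac1{\sqrt{4\pi\alpha}}. \tag{s24}$$

*Upper bound.* For $n=1$, Eq. (s6) gives $\|D\|\le C$. By Eqs. (s6), (s17), and (s19), the restriction of $\Psi$ to any one lattice column then has norm at most $C$.

Take the left-moving wave with momentum $-q$, and scale it by $N^{-1/2}\lambda^{2x}$, so that

$$u_j(s)=N^{-1/2}e^{-iqj}\lambda^{2x-s}[1+O(q)].$$

Let $\chi_x$ be its restriction to columns $1,\dots,x$. Writing $|j,s\rangle$ for a chain site, we have

$$M\chi_x=N^{-1/2}\sum_je^{-iqj}\big(z^{-1}|j,2x\rangle-|j,2x+1\rangle\big)+r, \tag{s25}$$

where $r$ has norm $O(q)$ and is supported in columns $1$, $x$, and $x+1$. Since $M$ is symmetric, $(M\chi_x)^T\Psi=\chi_x^TB$. Equation (s25) therefore implies

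$$i\sqrt v\,z^{2x}\boldsymbol\beta_q^+(x)=\chi_x^TB+O(q),$$

$$\langle\chi_x,\Lambda\chi_x\rangle=\operatorname{Im}\langle\chi_x,M\chi_x\rangle=v+O(q).$$

For $x\le x'$ we have $\chi_{x'}=\lambda^{2(x'-x)}\chi_x$ in columns $1,\dots,x$. Hence

$$|\boldsymbol\beta_q^+(x)\,\boldsymbol\beta_q^+(x')^\dagger|^2=e^{-\alpha q^2|x-x'|}+o(1). \tag{s26}$$

The same argument, with the right-moving wave restricted to the columns beyond $x$, gives Eq. (s26) for $\boldsymbol\beta_q^-$. Overlaps between different momenta in $\Omega$ vanish for large $L$, because $\Psi\Psi^\dagger=-\operatorname{Im}G$ commutes with the shift $j\to j+2$. Since both matrices $I_\Omega^\pm$ are positive,

$$\tfrac12\|I_\Omega^+-I_\Omega^-\|_2^2\le\tfrac12\sum_\pm\|I_\Omega^\pm\|_2^2=\sum_{q\in\Omega}\Big[\sum_{x,x'}\mu_x\mu_{x'}e^{-\alpha q^2|x-x'|}+o(1)\Big].$$

Choose $\mu_x\propto\varrho(x/L)$, where $\varrho$ is a continuous probability density on $[0,1]$. By Eq. (s20), the momenta outside $\Omega$ contribute terms of squared norm at most $C_\varrho N/(p_0\sqrt L)$. By Eq. (s16), $\|I^0\|_2^2\le C_\varrho N/L$. We apply the triangle inequality to Eq. (s15), insert the result in Eq. (s8), and take the limits in the same order as before:

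$$\limsup\frac{\sqrt L}N\,g\le\frac1{\sqrt{4\pi\alpha}}\int_0^1\!\!\int_0^1\frac{\varrho(\xi)\varrho(\xi')}{|\xi-\xi'|^{1/2}}\,d\xi\,d\xi'. \tag{s27}$$

The double integral is the Riesz energy of $\varrho$. Its minimizer is $\varrho\propto[\xi(1-\xi)]^{-1/4}$, which satisfies the classical identity [17]

$$\int_0^1\frac{[\xi(1-\xi)]^{-1/4}}{|\xi-\xi'|^{1/2}}\,d\xi=\pi\sqrt2,\qquad0\le\xi'\le1.$$

The minimal energy is thus $\pi\sqrt2\,\Gamma(3/2)/\Gamma(3/4)^2=\varpi$. Capping this density at a finite height and renormalizing gives continuous densities whose energies tend to $\varpi$, by monotone convergence. Equations (s24), (s27), and (1) now prove Theorem 3.
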